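\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mv}{\mathfrak M_v}
\newcommand{\mw}{\mathfrak M_w}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\baselineskip=16pt

\title{On strange duality over elliptic surfaces in arbitrary fiber degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian and Oprea proved strange duality over all elliptic $K3$ surfaces with a section $\sigma$, for sheaves of determinant $\sigma+kf$. We extend their theorem to all simply connected minimal elliptic fibrations with a section, under a dimension bound which is necessary and sufficient. We then allow arbitrary fiber degrees prime to the ranks, and surfaces without a section. Here the problem no longer reduces to rank one. For very general surfaces, in a stated numerical range, we prove the duality by degenerating it to Hermite reciprocity on a curve, and we compute the Verlinde numbers.
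\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:X\to\PP^1$ be a relatively minimal complex projective elliptic surface without multiple fibers, with fiber class $f$ and $\chi=\chi(\OO_X)\ge1$. It is rational for $\chi=1$, $K3$ for $\chi=2$, and of Kodaira dimension one for $\chi\ge3$. Fix topological types $v,w$ of ranks $r,s\ge1$ and fiber degrees $e,e'$, such that
$$\gcd(r,e)=\gcd(s,e')=1,\qquad \chi(v\cdot w)=0,\qquad d:=re'+se>0.$$
We use polarizations which are suitable in the sense of Friedman. The moduli spaces $\mv,\mw$ then parametrize torsion free sheaves which are stable on the general fiber. Their dimensions are $2n=\chi-\chi(v,v)$ and $2m=\chi-\chi(w,w)$, which we take to be nonnegative. Both spaces are smooth, projective and irreducible \cite[Theorem 1.1]{Br}.

Since $d>0$, we have $H^2(E\otimes F)=0$ throughout $\mv\times\mw$. The determinant of cohomology therefore has a canonical section
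$$\theta\in H^0(\mv\times\mw,\ \Theta_w\boxtimes\Theta_v),$$
which vanishes where $H^0(E\otimes F)\neq0$. Le Potier's strange duality asks whether the associated map
$$\mathsf D:H^0(\mv,\Theta_w)^\vee\to H^0(\mw,\Theta_v)$$
is an isomorphism.

Marian and Oprea \cite{MO3} proved this for every elliptic $K3$ surface with a section $\sigma$, when $c_1(v)=c_1(w)=\sigma+kf$, $r,s\ge3$ and $n+m\ge d^2+2$. They had treated Picard rank two in \cite{MO2}, where they also conjectured the duality for all $\chi$ when $e=e'=1$, the fibers are at worst nodal, and $2(n+m)\ge\chi(d^2+d+2)-2d$. The step missing there concerns Bridgeland's birational maps in codimension one, a subject taken up in \cite{BMOY}. Makarova \cite{Ma} obtained further cases on elliptic $K3$ surfaces, and on other elliptic surfaces when the fiber degrees are large compared with the dimensions. These arguments use one Fourier--Mukai transform to bring both $v$ and $w$ to rank one, where the duality is that of exterior powers \cite{MO1}. This requires a certain unit $a\in(\ZZ/d)^\times$, defined in Section 2, to be $\pm1$.

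Theorem \ref{one} in Section 3 treats $a=\pm1$. For $r,s\ge2$ and determinants of the form $\sigma+kf$, it shows, for any $\chi$ and any singular fibers, that $\mathsf D$ is an isomorphism if and only if $2(n+m)\ge\chi(d^2-d+2)$. This contains the theorem of \cite{MO3}.

The main result is Theorem \ref{two} in Section 4, in which $a$ is arbitrary and no section is needed. The surface is assumed very general, and the pair $(v,w)$ admissible, which is automatic for $d\ge2\max(r,s)$. The duality then holds for $n+m\ge\kappa n+C$, with an explicit $\kappa$ which vanishes in many cases. The proof rests on a degeneration, carried out in Section 5. In Section 6 we compute the dimension of the dual spaces, and state what remains open.

Several ingredients have earlier sources. The degeneration of the surface is Sen's limit \cite{Se}. The estimate of leading terms in Section 5.4 is an elliptic version of an argument of Cavey for toric surfaces \cite{Ca}. Lemma \ref{hermite} extends classical Hermite reciprocity, and is close to the study of Picard bundles in \cite{Mu}, \cite{Po}.

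\section{The Fourier--Mukai description}

\subsection{Numerical data}
Define integers $r_+,e_+,s_+,e'_+$ by
$$re_+-r_+e=1,\quad 0\le r_+<r,\qquad se'_+-s_+e'=1,\quad 0\le s_+<s,$$
and set
$$a=r_+e'+se_+,\qquad b=s_+e+re'_+,\qquad c=r_+e'_++s_+e_+.$$
Then
$$ra=r_+d+s,\qquad sb=s_+d+r,\qquad ab=cd+1.$$
We call $(v,w)$ \emph{admissible} if $a,b<d$, and moreover
$$2r_+<r\implies 2a\le d,\qquad 2s_+<s\implies 2b\le d.$$
This holds whenever $d\ge2\max(r,s)$. It also holds when $e=e'=1$ and $r,s\ge2$, in which case $d=r+s$ and $a=b=d-1$. \emph{All pairs below are assumed admissible.} We write $\hat a=\min(a,d-a)$.

\subsection{The transforms}
We work in one of two situations.
\begin{itemize}
\item[(I)] All fibers of $X$ are irreducible. We set $\bar X=X$.
\item[(II)] $X$ has a section $\sigma$, and $c_1(v),c_1(w)\in\ZZ\sigma+\ZZ f$. We let $\bar X$ be the Weierstrass model.
\end{itemize}
Pullback to $X$ is fully faithful on perfect complexes over $\bar X$, and is omitted from the notation.

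There is a genus one fibration $Y\to\PP^1$ with integral fibers, and a relative equivalence $\Phi:\mathbf D(Y)\to\mathbf D(\bar X)$, with the following property. A point $x$ of the locus $Y^\circ$ where the fibration is smooth is sent to a stable sheaf $P_x$ on the fiber, of rank $r_+$ and degree $e_+$. For $r=1$ we take the identity. Otherwise, in case (I) this is \cite[Theorem 5.3]{Br}, and $Y$ has the same Jacobian and the same minimal degree of a multisection as $X$. In case (II) we take $Y=\bar X$, and compose shifts, twists by $\sigma$ and the equivalence of \cite[Theorem 2.12]{BK1}. These functors preserve the span of the classes $\OO,\OO_\sigma,\OO_f,\OO_{\rm pt}$.

The class $\Phi^{-1}(v)$ has rank one. After twisting by a line bundle on $Y$, we may assume that $\Phi(I_Z)$ has type $v$ for $Z$ of length $n$.

On an integral curve of genus one, every spherical object is a shift of a stable bundle or of the structure sheaf of a smooth point \cite[Proposition 4.13]{BK2}. If $M$ is a line bundle of degree $-k$ on a fiber $Y_t$, then $\Phi_t(M)$ is spherical and maps nontrivially to $P_x$. So it is a stable sheaf placed in degree $0$ or $1$. Its class is $(r-kr_+,e-ke_+)$, and consequently
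\begin{equation}\label{wit}
\Phi_t(M)\text{ lies in degree }0\text{ if }kr_+<r,\text{ and in degree }1\text{ otherwise.}
\end{equation}
In particular $E_0=\Phi(\OO_Y)$ is a fiberwise stable bundle. It surjects onto each $P_x$, and we let $P'_x=\Phi_t(\OO(-x))$ be the kernel of $E_0|_{\bar X_t}\to P_x$.

Let $Y',F_0,Q_y,Q'_y$ be the corresponding data for $w$. The transpose of $\Phi$ sends $E_0^\vee$ to $\OO_Y$, and $F_0$ to a fiberwise stable bundle $A$ of rank $a$ and fiber degree $d$. Symmetrically we get a bundle $B$ of rank $b$ on $Y'$. Thus
$$A_x=H^0(P_x\otimes F_0),\qquad B_y=H^0(E_0\otimes Q_y).$$
The bundle
$$\mathcal V=\pi_*(E_0\otimes F_0)=\pi_*A=\pi_*B$$
has rank $d$ and Euler characteristic $an+bm$. For points $x_1,\dots,x_n\in Y$ and $y_1,\dots,y_m\in Y'$, lying over $t_i,t'_j\in\PP^1$, put
$$\delta=\det\Big(H^0(\mathcal V)\to\bigoplus A_{x_i}\oplus\bigoplus B_{y_j}\Big),$$
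with the convention that $\delta=0$ if $H^1(\mathcal V)\ne0$.

Let $L=\det A\otimes\OO(-cmf)$. Denote by $\mathbb V$ the space of sections of $L^{\boxtimes n}$ which transform by $\mathrm{sgn}^a$ under permutations and have the form
$$\prod_{i<j}(t_i-t_j)^{a-\hat a}\cdot\psi,$$
where $\psi$ is regular and vanishes to order at least $\hat a$ along the diagonals $x_i=x_j$. Define $\mathbb V'$ on $Y'^{\,m}$ symmetrically.

\begin{lemma}\label{fm}
There are inclusions $H^0(\mv,\Theta_w)\subset\mathbb V$ and $H^0(\mw,\Theta_v)\subset\mathbb V'$ under which
\begin{equation}\label{theta}
\theta=\delta\Big/\prod_{i,j}(t_i-t'_j)^c.
\end{equation}
Hence $\mathsf D$ is an isomorphism if \eqref{theta} is nondegenerate as an element of $\mathbb V\otimes\mathbb V'$.
\end{lemma}

\begin{proof}
Suppose $Z\subset Y^\circ$ meets each fiber in length at most one. By \eqref{wit}, the map $E_0\to\Phi(\OO_Z)$ is surjective. Its kernel $\Phi(I_Z)$ is locally free near the singular points of $\bar X$, and gives a point of $\mv$. We obtain a morphism from an open subset of the Hilbert scheme to $\mv$. It is injective, hence dominant.

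The class $w$ is that of $F_0$ minus $m$ sheaves $Q_y$, and the transpose of $\Phi$ takes $Q_y$ to a class of rank $c$ on a fiber. So $\Theta_w$ pulls back to $\det H^0(A|_Z)$, twisted by $\OO(-cmf)$ at each point of $Z$. The restriction $A|_Z\to\bigoplus A_{x_i}$ drops rank by $a$ when two points collide. A section of $\Theta_w$ therefore gives a rational section of $L^{\boxtimes n}$ with the stated symmetry, and of order at least $a$ along the diagonals. Since $Y$ is normal, it is regular away from the divisor $T=\sum\{t_i=t_j\}$. We must bound its order along $T$.

If $2r_+<r$, then $\hat a=a$. By \eqref{wit}, $E_0\to P_x\oplus P_{x'}$ is surjective for distinct points of the same fiber, so there is no pole along $T$.

If $2r_+\ge r$, then $a>d/2$, and we need vanishing to order $2a-d$. Let $U\subset(Y^\circ)^n$ consist of tuples of distinct points, with at most two in any smooth fiber and at most one in any singular fiber. On $U\times\bar X$ consider the divisors $f_i=\{t=t_i\}$ and the bundle $\mathcal G=E_0(-\sum f_i)$. The subsheaf $P'_{x_i}$ of $E_0|_{f_i}$ determines a sheaf $\mathcal G\subset\mathcal G_i\subset\mathcal G(f_i)$. Let $\mathcal E$ be the amalgamated sum of the $\mathcal G_i$ over $\mathcal G$. It is flat over $U$, and equals $\Phi(I_Z)$ away from $T$.

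Along $T$, the members of this family are torsion free provided $P'_x\oplus P'_{x'}\to E_0|_{X_t}$ is injective. The cone of this map is $\Phi_t(\OO(-x-x'))[1]$, so injectivity follows from \eqref{wit}. Thus $\mathcal E$ defines a morphism $U\to\mv$.

After a twist from $U$, the sheaf $\mathcal E$ is an extension of the sheaves $P'_{x_i}((2-n)f)$ by the constant family $E_0(-nf)$. For $F\in\mw$ we have $\chi(P'_x\otimes F)=d-a$ and $\deg\mathbf R\pi_*(E_0\otimes F)=an-d$. Since
$$-(an-d)+(n-2)(d-a)=-(n-1)(2a-d),$$
the pullback of $\Theta_w$ to $U$ is $L(-(n-1)(2a-d)f)^{\boxtimes n}$. Its identification with $L^{\boxtimes n}$ away from $T$ has divisor $kT$ for some $k$, by symmetry. Comparing degrees gives $k=2a-d$, as required.

Finally, when all $t_i,t'_j$ are distinct, we have
\begin{equation}\label{push}
\mathbf R\pi_*(E\otimes F)=\ker\Big(\mathcal V\to\bigoplus A_{x_i}\oplus\bigoplus B_{y_j}\Big),
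\end{equation}
whose theta function is $\delta$. In the expansion of $\det\RG(E\otimes F)^{-1}$, the only further factors are $\det\RG(P_{x_i}\otimes^{\mathbf L}Q_{y_j})^{-1}$. These complexes are supported on $\{t_i=t'_j\}$, where they have rank $c$, so the factors are canonically $\OO(-c\{t_i=t'_j\})$. This proves \eqref{theta}. If this tensor is nondegenerate in $\mathbb V\otimes\mathbb V'$, both inclusions are equalities.
\end{proof}

\section{Strange duality with arbitrary fibers}

\begin{theorem}\label{one}
In either situation {\rm(I)} or {\rm(II)}, assume $a\equiv\pm1\pmod d$. Then $\mathsf D$ is either zero or an isomorphism of spaces of dimension $\binom{n+m}{n}$. In situation {\rm(II)}, the second alternative holds if and only if
$$\dim\mv+\dim\mw\ge\chi\,(d^2-d+2).$$
\end{theorem}

For the classes of \cite{MO3}, with $r,s\ge2$, this reads $\langle v,v\rangle+\langle w,w\rangle\ge2(r+s)(r+s-1)$.

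\begin{proof}
We have $a=b$ and $\hat a=1$. Put $\hat L=L(-(n-1)(a-1)f)$, so that $\mathbb V=\Lambda^nH^0(\hat L)$. Let
$$\mathcal U=\mathcal V\ \text{ if }a=1,\qquad\mathcal U=\mathcal V^\vee(n+m-2)\ \text{ if }a=d-1>1.$$
In both cases $\chi(\mathcal U)=n+m$. We claim that $\pi_*\hat L=\mathcal U$, and that $\theta$ is the determinant of the evaluation of $H^0(\mathcal U)$ at the $n+m$ points, read as zero if $H^1(\mathcal U)\neq0$. For $a=1$ we have $c=0$, and this is Lemma \ref{fm}.

Let $a=d-1>1$, so that $c=d-2$. The bundle $A$ is generated by $\mathcal V$, being stable of slope greater than one on the fibers. The kernel of $\pi^*\mathcal V\to A$ maps $Y$ to the bundle $\PP$ of lines in $\mathcal V$, and $\hat L$ is the pullback of $\OO_\PP(1)\otimes\OO_{\PP^1}(n+m-2)$. No fiber of $Y$ maps to a hyperplane, since $A$ has no trivial quotient there. Thus $\pi_*\hat L=\mathcal U$, and the same holds for $Y'$.

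The Serre dual of the bundle \eqref{push} is the kernel of the evaluation of $\mathcal U$ at the $n+m$ points of $\PP$. So $\theta=0$ if $H^1(\mathcal U)\ne0$. Otherwise, $\delta$ and the evaluation determinant define the same divisor on the part of $\PP^{\times(n+m)}$ where the base points are distinct. By symmetry, their ratio is a power of the Vandermonde determinant of all $t_i,t'_j$. The exponent is $d-2$, because
$$\deg\mathcal V-(n+m-2)=(d-2)(n+m-1).$$
This factor is removed by \eqref{theta} and the definitions of $\mathbb V,\mathbb V'$. The claim follows.

When $H^1(\mathcal U)=0$, Laplace expansion now identifies $\theta$ with the perfect pairing of $\Lambda^nH^0(\mathcal U)$ and $\Lambda^mH^0(\mathcal U)$, and Lemma \ref{fm} applies.

In situation (II) we have $\hat L=\OO(d\sigma+kf)$ for some $k$, and
$$\mathcal U=\OO(k)\oplus\bigoplus_{j=2}^d\OO(k-j\chi).$$
Hence $H^1(\mathcal U)=0$ exactly when $k\ge d\chi-1$, that is, when $2\chi(\mathcal U)\ge\chi(d^2-d+2)$.
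\end{proof}

\section{Strange duality in arbitrary fiber degree}

\subsection{Statement}
We call $X$ \emph{very general} if its Jacobian fibration has an equation
$$y^2=x^3+\phi_1(t)x^2+\phi_2(t)x+\phi_3(t),\qquad\deg\phi_i=2i\chi,$$
whose coefficients are algebraically independent over $\mathbb Q$. We are then in situation (I). Let $\lambda$ be the least degree of a multisection of $X$. For $\chi\ge2$, all values of $\lambda$ occur. Put $\gamma=d/\lambda$, let $\bar a$ be the least positive integer congruent to $\pm a$ modulo $\gamma$, and set
$$\kappa=(\bar a-1)(\gamma-\bar a-1).$$

\begin{theorem}\label{two}
Let $X$ be very general and $(v,w)$ admissible. There is a constant $C$, depending only on $X$, the ranks, and the first Chern classes modulo $f$, such that $\mathsf D$ is an isomorphism whenever
$$n+m\ge\kappa n+C.$$
If $\gamma=1$ and $a\not\equiv\pm1\pmod d$, one can take $C=\chi\lfloor d/2\rfloor-d+1$.
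\end{theorem}

\begin{remark}
When $\kappa=0$, only the sum of the dimensions needs to be large. This is so for $\gamma\in\{1,2,3,4,6\}$. For instance, the duality between $X^{[n]}$ and sheaves of rank $s\le\lambda/2$ and fiber degree $\lambda$ has $\gamma=1$ and $a=s$. We also have $\kappa=0$ in all ranks if $e=e'=\lambda$, since then $\gamma=r+s$ and $a=\gamma e_+-1$. For any $\kappa$, the theorem covers fixed $n$ and all large $m$. The roles of $v$ and $w$ may be exchanged.
\end{remark}

Changing $v,w$, with the ranks and the first Chern classes modulo $f$ fixed, only twists $E_0,F_0$ by multiples of $f$. If $a\equiv\pm1\pmod d$, the bundle $\mathcal U$ of Section 3 is therefore a twist of a fixed bundle, and $H^1(\mathcal U)=0$ for large $n+m$. So we assume from now on that
$$2\le a\le d-2.$$

\subsection{The limit of the theta function}
The following statement is proved in Section 5. We write $\Sigma^{(k)}$ for the symmetric powers of a curve $\Sigma$.

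\begin{proposition}\label{limit}
There are smooth, possibly disconnected covers $p:\Sigma\to\PP^1$ and $p:\Gamma\to\PP^1$ of degree $d$, correspondences $\alpha:\Gamma\to\Sigma^{(a)}$ and $\beta:\Gamma\to\Sigma^{(b)}$ over $\PP^1$, and a line bundle $\mathcal N$ on $\Sigma$ with $\chi(\mathcal N)=an+bm$, satisfying the following.
\begin{enumerate}
\item[(i)] General fibers can be labelled by $\ZZ/d$ so that $\alpha(j)=\{j+1,\dots,j+a\}$. The covers are branched over $2\chi$ points, where the monodromies are reflections of $\ZZ/d$. The monodromy group contains the translation by $\gamma$. In a second labelling, $\beta(j)=\{j+1,\dots,j+b\}$.
\item[(ii)] $\alpha^t\beta=1+c\,p^*p_*$ and $\beta\alpha^t=1+c\,p^*p_*$.
\item[(iii)] Twisting $E_0$ or $F_0$ by $f$ only twists $\mathcal N$ by $p^*\OO(1)$.
\item[(iv)] For $D\in\Gamma^{(n)}$ and $D'\in\Gamma^{(m)}$, define line bundles
$$\mathcal L=\det(\mathcal N|_{\alpha D})\otimes\OO_{\PP^n}(-cm),\qquad\mathcal L'=\det(\mathcal N|_{\beta D'})\otimes\OO_{\PP^m}(-cn),$$
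where $\PP^n,\PP^m$ are the symmetric powers of $\PP^1$. Assume $H^1(\mathcal N)=0$. Let $\theta_0\in H^0(\mathcal L)\otimes H^0(\mathcal L')$ be the product of
$$\det\big(H^0(\mathcal N)\to\mathcal N|_{\alpha D+\beta D'}\big)$$
with the equation of the incidence divisor $\mathsf R=\{D\cap D'\ne\emptyset\}$. If $\theta_0$ is nondegenerate, then $\mathsf D$ is an isomorphism of spaces of dimension $h^0(\mathcal L)$.
\end{enumerate}
\end{proposition}

\subsection{Hermite reciprocity}
Let $\Gamma_i$ be the components of $\Gamma$, of genera $g_i$. A line bundle $\xi$ on $\Gamma$ induces a line bundle $\xi_{(n)}$ on $\Gamma^{(n)}$, by descent of $\xi^{\boxtimes n}$.

\begin{lemma}\label{hermite}
Let $n_i,m_i\ge0$ satisfy $n_i+m_i\ge g_i$. Put $S=\prod\Gamma_i^{(n_i)}$ and $S'=\prod\Gamma_i^{(m_i)}$, and let $u:S'\to J=\prod\Pic^{m_i}\Gamma_i$ be the Abel--Jacobi map. Let $\Xi\subset S\times J$ be an effective divisor cutting out a principal polarization on each $\{D\}\times J$. Let $\mathcal L$ be a line bundle on $S$ such that $\mathcal L(-\Xi)$ restricts to $\xi_{(n)}$ on each $S\times\{\xi\}$.

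Then $u^*\Xi+\mathsf R$ is the divisor of a nondegenerate section of $\mathcal L\boxtimes\mathcal L'$, for a line bundle $\mathcal L'$ on $S'$. Neither $\mathcal L$ nor $\mathcal L'$ has higher cohomology.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\mathcal L(-\Xi)$. By the seesaw lemma, $\OO(\mathsf R)=u^*\mathcal Q\otimes\mathcal L'$ for some $\mathcal L'$. The equation of $\mathsf R$ gives a morphism on $J$,
\begin{equation}\label{rel}
(\mathbf Ru_*\mathcal L')^\vee\to\mathbf R\mathrm{pr}_{J*}\mathcal Q.
\end{equation}
We claim that it is an isomorphism. This assertion does not involve $\Xi$, since $\mathcal Q$ is determined up to a twist from $J$. By the K\"unneth formula we may take $\Gamma$ connected, of genus $g$. Let $\mathcal C(n,m)$ be the cone of \eqref{rel}.

If $m\ge2g-1$, there is no higher cohomology on the fibers. Over $\xi$, the map is the natural isomorphism $H^0(|\xi|,\OO(n))^\vee\to\mathrm{Sym}^nH^0(\xi)$. If $n=0$ and $m\ge g$, the claim is that $\mathbf Ru_*\OO=\OO$. This holds by \cite[Theorem 7.1]{Ko}, as $u$ is a surjection of smooth projective varieties whose general fiber is a projective space.

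For $n,m\ge1$, fix $x\in\Gamma$, and let $S_x\subset S$ and $S'_x\subset S'$ consist of the divisors containing $x$. The restriction of $\mathsf R$ to $S\times S'_x$, or to $S_x\times S'$, is the sum of $S_x\times S'_x$ and the smaller incidence divisor. So \eqref{rel} respects the filtrations defined by $\mathcal Q(-S_x)\subset\mathcal Q$ and $\mathcal L'(-S'_x)\subset\mathcal L'$, and we get a triangle
$$\mathcal C(n,m-1)\to\mathcal C(n,m)\to\mathcal C(n-1,m).$$
The claim for $n+m\ge g$ follows by induction on $n$ and descending induction on $m$.

Now let $g=\dim J$, and apply $\RG(J,-)[g]$ to \eqref{rel}. By Serre duality we obtain
$$\RG(S',\mathcal L')^\vee\cong\RG(S\times J,\mathcal L(-\Xi))[g]\to\RG(S,\mathcal L)\otimes H^g(\OO_J),$$
and the composite is induced by the section in the statement. The second arrow is an isomorphism too. Indeed, for a principal polarization $\Xi_D$, the only cohomology of $\OO(-\Xi_D)$ is $H^g$, which maps isomorphically to $H^g(\OO_J)$. The source of the composite lies in degrees $\le0$ and its target in degrees $\ge0$, so both are concentrated in degree zero.
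\end{proof}

\subsection{Proof of Theorem \ref{two}}
Call multidegrees $\mathbf n=(n_i)$ and $\mathbf m=(m_i)$ on $\Gamma$, with sums $n$ and $m$, \emph{matched} if $\mathcal N(-\alpha D-\beta D')$ has Euler characteristic zero on every component of $\Sigma$, for $D,D'$ of these multidegrees. Negative entries are allowed. By (ii), $\alpha$ and $\beta$ induce isomorphisms on the Jacobians, and on the lattices of multidegrees with sum zero. So matching is a bijection. The section $\theta_0$ vanishes on the unmatched components of $\Gamma^{(n)}\times\Gamma^{(m)}$.

For $\xi$ of multidegree $\mathbf m$, we have $\alpha^t\beta\xi=\xi\otimes p^*\OO(cm)$. Hence, on the component $\mathbf n$,
\begin{equation}\label{L}
\mathcal L=\xi_{(n)}\otimes\det\RG\big(\mathcal N(-\alpha D)\otimes(\beta\xi)^{-1}\big)^{-1}.
\end{equation}
The second factor is a pullback of the theta bundle of $\Sigma$. There is a symmetric formula for $\mathcal L'$. We will show that
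\begin{equation}\label{room}
n_i+m_i\ge g_i\quad\text{for all }i
\end{equation}
for every matched pair of one of two kinds: those with $\mathbf n\ge0$, and those with $\mathbf m\ge0$ for which $\mathcal L'$ has a nonzero section on the component $\mathbf m$.

Granting this, we finish the proof. If $\mathbf n\ge0$ and some $m_i<0$, then $n_i>g_i$. The component $\mathbf n$ is then covered by pencils on $\Gamma_i$, along which $\mathcal L$ has degree $m_i<0$, so it carries no sections. The same argument applies to $\mathcal L'$. Thus only pairs with $\mathbf n,\mathbf m\ge0$ contribute to $H^0(\mathcal L)$ and $H^0(\mathcal L')$. On each such block $\theta_0$ is nondegenerate, by \eqref{L} and Lemma \ref{hermite}. By (iii), $H^1(\mathcal N)=0$ once $C$ is large, and (iv) gives the theorem.

If $\gamma=1$, both curves are connected. They have the same genus $g$, and $g\le\chi\lfloor d/2\rfloor-d+1$ by Riemann--Hurwitz. The inequality $n+m\ge g$ is \eqref{room}. It also gives $\chi(\mathcal N)\ge g$, hence $H^1(\mathcal N)=0$. This proves the last sentence of the theorem.

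It remains to establish \eqref{room} in general. Encode $\mathbf n$ by the function $\nu$ on a general fiber $\ZZ/d$ whose value on $\Gamma_i$ is $n_i/\deg(\Gamma_i/\PP^1)$. Encode $\mathbf m$ by $\mu$ in the same way. These functions have sums $n$ and $m$, and they are $\gamma$-periodic by (i). We write $O(1)$ for terms bounded independently of $\mathbf n,\mathbf m,n,m$. By (iii), matching gives $\alpha\nu+\beta\mu=(an+bm)/d+O(1)$. Applying $\alpha^t$ and $\beta^t$ yields
\begin{equation}\label{match}
\mu+\alpha^t\alpha\nu=\frac{a^2n+m}{d}+O(1),\qquad\nu+\beta^t\beta\mu=\frac{b^2m+n}{d}+O(1).
\end{equation}

We first check that $\nu\ge-O(1)$ for pairs of the second kind. This is clear if $m=0$. If $m_i>0$, then $\mathcal L'$ has nonnegative degree on the curves obtained by moving one point along $\Gamma_i$. By the analogue of \eqref{L}, this degree is $n_i+O(1)$. So the bound holds on the support of $\mu$. By \eqref{match}, it suffices to see that $\beta^t\beta\mu$ attains its maximum on that support. In the second labelling, its second difference at $j$ is $\mu(j+b)-2\mu(j)+\mu(j-b)$, which is nonnegative off the support. The neighbors of a maximum point off the support are therefore maximum points as well. Repeating this, we reach the support.

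Now take any matched pair with $\nu\ge-O(1)$. The operator $\alpha^t\alpha$ acts on the character $j\mapsto\zeta^j$, $\zeta\ne1$, by $|1-\zeta^a|^2/|1-\zeta|^2$. For $\zeta^\gamma=1$ we may replace $a$ by $\bar a$ in this expression. Therefore
$$(\alpha^t\alpha\nu)(j)-\frac{a^2n}{d}=\sum_{|k|<\bar a}(\bar a-|k|)\,\nu(j+k)-\frac{\bar a^2n}{d}.$$
The arguments $j+k$ are distinct modulo $\gamma$, and $\nu$ has sum $\gamma n/d$ over a period. So the sum on the right is at most $\nu(j)+(\bar a-1)\gamma n/d+O(1)$. From \eqref{match} we conclude
$$\nu+\mu\ge\frac{m+\bar a^2n-(\bar a-1)\gamma n}{d}-O(1)=\frac{n+m-\kappa n}{d}-O(1).$$
This gives \eqref{room} for large $C$. \qed

\section{The degeneration}

We now prove Proposition \ref{limit}. Choose an isomorphism of $\CC$ with an algebraic closure of $\CC((\varepsilon))$ which turns the Jacobian of $X$ into
\begin{equation}\label{sen}
y^2=x^3+\phi_1x^2+\varepsilon(\phi_2x+\phi_3).
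\end{equation}
This is possible by algebraic independence, and does not affect the rank of $\mathsf D$ or the dimensions involved. For $N$ sufficiently divisible, our data are defined over the fraction field of $\mathfrak o=\CC[[\varepsilon^{1/N}]]$. Set
$$\KK=\overline{\CC(t)}((\varepsilon^{1/N})),\qquad G=\mathrm{Gal}\big(\overline{\CC(t)}/\CC(t)\big).$$
After enlarging $N$, the generic fibers of $X,Y,Y'$ become isomorphic over $\KK$ to a Tate curve $\mathsf E=\mathbb G_m/q^\ZZ$, and $\KK$ contains the roots of $q$ used below. The group $G$ acts on $\mu_d\subset\mathsf E[d]$ and on $\mathsf E[d]/\mu_d$ through the sign character of $\sqrt{\phi_1}$.

\subsection{The generic fiber}
Let $\mathcal H=\pi_*\det A$, and let $V,H$ be the fibers of $\mathcal V,\mathcal H$ over $\KK$. The direct image of a line bundle of degree $d$ under an isogeny of degree $a$ is stable \cite{Od}, and all stable bundles of this rank and degree are translates of each other. So, for a suitable origin of $Y_\KK$, the bundle $A$ is a direct image from $\mathbb G_m/q^{a\ZZ}$, and $V$ has the basis
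$$\vartheta_k(z)=\sum_{l\equiv k\ (d)}q^{al^2/2d}z^l,\qquad k\in\ZZ/d.$$
The map $\Lambda^aV\to H$ sends a wedge of basis vectors to the determinant of the values $\vartheta_k(q^{-i}z)$, $0\le i<a$. The functional equation of these determinants shows that $H$ has a basis
$$h_j=\sum_{l\equiv j\ (d)}\pm\, q^{(l-j_0)^2/2d}z^l,\qquad j_0=\tfrac12d(a-1).$$

Each determinant is a sum of terms $\pm q^{\sum(al_i^2/2d-il_i)}z^j$, where $j=\sum l_i$. Put $u_i=al_i-di$. These $a$ integers are distinct modulo $a$, and their mean is $j-j_0$. Up to an additive constant, the exponent of $q$ is
$$\frac{(j-j_0)^2}{2d}+\frac1{2ad}\sum_i(u_i-j+j_0)^2.$$
The last sum is smallest exactly when the $u_i$ form a set of consecutive integers. For each $j$, this happens for exactly one tuple $(l_i)$. Let $I_j$ be the set of $k\in\ZZ/d$ such that $ak$ lies in the interval of length $a$ centered at $j-j_0$.

Rescale all $h_j$ by one power of $q$. We have shown that $\Lambda^aV\to H$ respects the $\OO_\KK$-lattices spanned by our bases, and that \emph{its reduction is the projection onto the $d$ lines $\bigwedge_{k\in I_j}\vartheta_k$}.

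The lines and the lattice in $V$ are intrinsic. Indeed, let $\mathsf G\subset\mathsf E\times\widehat{\mathsf E}$ be the group of translations and twists fixing both $E_0^\vee$ and $F_0$. It acts projectively on $V=\mathrm{Hom}(E_0^\vee,F_0)$. A Fourier--Mukai transform acts on $\mathsf E\times\widehat{\mathsf E}$ by an integer matrix. So the transpose of $\Phi$ identifies $\mathsf G$ with the translations $\mathsf E[d]$ of $Y_\KK$, and $\mathsf G\cap(\mu_d\times\mu_d)$ with $\mu_d$. The $\vartheta_k$ span the eigenlines of $\mu_d$, and they are cyclically permuted by the operator $\vartheta\mapsto q^{a/2d}z\,\vartheta(q^{a/d}z)$. Hence their lattice is, up to scaling, the only one whose homothety class is $\mathsf G$-invariant.

It follows that $G$ permutes the lines, by maps $k\mapsto\pm k+k_0$ whose sign is that of $\sqrt{\phi_1}$. It preserves the lattice, since it preserves its homothety class and its volume. It also follows that $B$ leads to the same lines and lattice, and to $d$ subsets $J_l$ of size $b$, which are intervals in a second labelling.

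At the point $x$ with coordinate $z=q^{(j_0-j)/d}$, the section $h_j$ dominates the others. So the quotient $V\to A_x$ reduces to the coordinate projection for $I_j$. Choose $y$ similarly for $J_l$. The kernel of $V\to A_x\oplus B_y$ contains $H^0(P'_x\otimes Q'_y)$, whose dimension is at least $d-a-b+c$. Reducing, we find $|I_j\cap J_l|\ge c$. The sum of these numbers over either index is $ab=cd+1$. Hence there is a unique bijection between the sets $I$ and the sets $J$ such that
\begin{equation}\label{meet}
|I\cap J|=c+1\text{ for corresponding sets},\qquad|I\cap J|=c\text{ otherwise.}
\end{equation}

Let $\Sigma$ be the cover of $\PP^1$ defined by the $G$-set of lines in $V$, and $\Gamma$ the cover defined by the $G$-set $\{I_j\}\cong\{J_l\}$. The subsets $I$ and $J$ define $\alpha$ and $\beta$. Equation \eqref{meet} is the first identity in (ii). The second follows, since the incidence matrices are invertible with constant row and column sums.

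\subsection{Monodromy}
The monodromy around each of the $2\chi$ zeros of $\phi_1$ has sign $-1$, so it is a reflection. To complete (i), we must understand the elements of $G$ with sign $+1$.

Let $\mathcal R=R^1\pi_*\ZZ$ for the Jacobian, and $\Lambda=H^1(\PP^1,\mathcal R)=\langle\sigma,f\rangle^\perp$. The curve
$$\mathsf T=\{x\in Y^\circ:\ \OO(dx)\cong\det A\text{ on the fiber through }x\}$$
is a torsor under $\mathcal R/d$, with class $\tau\in\Lambda/d\Lambda$. The order of $\tau$ is a multiple of the order $\lambda$ of the torsor $Y$. Attach to $x\in\mathsf T(\KK)$ the indices $j$ for which $|h_j(x)|$ is largest. There is either one such index or two adjacent ones, and the assignment is equivariant. Hence an element of $G$ with sign $+1$ acts on $\{I_j\}$ and on $\mathsf T(\KK)/\mu_d$ by translations of the same order.

The torsor $\mathsf T$ is defined over a finite extension of $\CC(\varepsilon)$, so we may specialize $\varepsilon$ to a small complex number. Outside small discs about the zeros of $\phi_1$, the fibers of \eqref{sen} are close to a nodal cubic. Dividing by its vanishing cycle gives a map $\mathcal R\to\ZZ^-$ to the sign local system. The action of $G$ on $\mathsf T(\KK)/\mu_d$ is the monodromy of the induced torsor under $\ZZ^-/d$. In particular, there are no further branch points.

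If $\chi=1$, then $\lambda=1$ and (i) is proved. Otherwise, choose a loop $\mathsf c$ which encloses exactly two zeros of $\phi_1$ and avoids the singular fibers. The translation along $\mathsf c$ is the image of $\tau$ under the reduction modulo $d$ of
$$\varrho:\Lambda\to H^1(\mathsf c,\mathcal R)\to H^1(\mathsf c,\ZZ^-)=\ZZ.$$
The second map is onto, and so is the first. To see this, rescale $x$ and $t$ by $\varepsilon^{1/3}$ near a zero of $\phi_1$. Then \eqref{sen} becomes a small perturbation of $y^2=x^3+tx^2+1$. The three vanishing cycles of this family lie over the sides of the triangle of cube roots of $-1$, so they span the homology of the fiber. Hence $H^2_c(\mathcal R)=0$ on both discs bounded by $\mathsf c$, which gives the surjectivity.

The lattice $\Lambda$ is even and unimodular, and contains two hyperbolic planes. The monodromy group of the family of Weierstrass surfaces contains the kernel of the real spinor norm on $O(\Lambda)$; see \cite[Section 4]{dJF}. By Eichler's criterion, it is transitive on the primitive vectors of a given square. We may write $\varrho$ as the product with $u_1+ku_1'$, where $u_i,u_i'$ are bases of two hyperbolic planes. Any primitive vector can be moved to one of the form $u_1'+u_2+lu_2'$, on which $\varrho$ equals $1$.

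Monodromy transformations of $\Lambda/d\Lambda$ are induced by automorphisms of $\CC$ fixing the coefficients of the $\phi_i$. We may therefore choose our field isomorphism so that $\varrho(\tau)$ has the same order as $\tau$. This completes (i).

\subsection{The special fiber}
The $G$-stable lattices extend $\mathcal V$ and $\mathcal H$ to reflexive, hence locally free, sheaves on $\PP^1_{\mathfrak o}$. Their restrictions to the closed fiber come with a map $\Lambda^a\mathcal V_0\to\mathcal H_0$. Generically, $\mathcal V_0$ and $\mathcal H_0$ are direct images of line bundles on $\Sigma$ and $\Gamma$. A count of degrees shows that this holds everywhere.

\begin{lemma}\label{lattice}
We have $\mathcal V_0=p_*\mathcal N$ for a line bundle $\mathcal N$ on $\Sigma$. Moreover $\mathcal H_0=p_*\mathcal M$, where $\mathcal M_x=\det(\mathcal N|_{\alpha(x)})$.
\end{lemma}

\begin{proof}
Since $A$ is fiberwise simple, $\chi(A,A)=\chi$. Riemann--Roch then gives
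$$\tfrac12c_1(A)^2=a\,\mathrm{ch}_2(A)+\tfrac12(a^2-1)\chi,$$
$$\deg\mathcal V=\mathrm{ch}_2(A)+\chi\left(a-\tfrac d2\right),\qquad\deg\mathcal H=\tfrac12c_1(A)^2+\chi\left(1-\tfrac d2\right).$$
Therefore
\begin{equation}\label{deg}
\deg\mathcal H_0-a\deg\mathcal V_0=2\chi\,\Delta,\qquad\Delta=\tfrac14(a-1)(d-a-1).
\end{equation}

Fix a point of $\PP^1$, with local coordinate $t$ and local monodromy $\rho$. Over $\CC((u))$, $u^2=t$, choose vectors $\mathbf e_k$ spanning the lines in $\mathcal V_0$. Their wedges $\mathbf e_I$ form a basis of $\mathcal H_0$. For a $\CC[[t]]$-lattice in either bundle, let $\vol$ be minus the $t$-order of its determinant in these bases. For a lattice $\mathsf M$ in $\mathcal V_0\otimes\CC((t))$, let $\im\mathsf M$ be the image of $\Lambda^a\mathsf M$, and put
$$\partial(\mathsf M)=\vol(\im\mathsf M)-a\vol(\mathsf M).$$
This is independent of the $\mathbf e_k$. The left side of \eqref{deg} is at least the sum of the numbers $\partial(\mathcal V_{0,t})$, with equality only if $\Lambda^a\mathcal V_0\to\mathcal H_0$ is onto.

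\emph{We claim that $\partial(\mathsf M)\ge0$ if $\rho=1$, and $\partial(\mathsf M)\ge\Delta$ if $\rho$ is a reflection. If equality holds, then $\mathsf M$ is an $\OO_\Sigma$-module and $\im\mathsf M$ is an $\OO_\Gamma$-module.}

By \eqref{deg}, the claim forces equality at every point. The lemma follows, because $p^*\mathcal V_0\to\mathcal N|_{\alpha(x)}$ is surjective.

Suppose first that $\mathsf M$ splits as a sum over the $\rho$-orbits $\mathfrak p$ of lines. For $\rho=1$ the claim is then clear. For a reflection, we can choose the $\mathbf e_k$ so that each summand has a basis
$$\mathbf e_k\qquad\text{or}\qquad\mathbf e_k+\mathbf e_{\rho k},\ \ u^{\ell_{\mathfrak p}}(\mathbf e_k-\mathbf e_{\rho k}),$$
with $\ell_{\mathfrak p}$ odd and positive. Since the incidence matrix is invertible, the numbers $|I\cap\mathfrak p|$ determine the orbit $\{I,\rho I\}$. So $\im\mathsf M$ splits over these orbits.

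Say that $I$ \emph{cuts} a two-element orbit if it contains exactly one of its points. Let $\ell_I$ be the sum of $\ell_{\mathfrak p}$ over the two-element orbits contained in $I$, and $\ell'_I$ the minimum over those cut by $I$. If $I=\rho I$, the corresponding summand of $\im\mathsf M$ is generated by $u^{\ell_I}\mathbf e_I$. Otherwise it has the basis
$$u^{\ell_I}(\mathbf e_I\pm\mathbf e_{\rho I}),\qquad u^{\ell_I+\ell'_I}(\mathbf e_I\mp\mathbf e_{\rho I}).$$
Thus
$$4\,\partial(\mathsf M)=\sum_{I\ne\rho I}\Big(\sum_{I\text{ cuts }\mathfrak p}\ell_{\mathfrak p}-\ell'_I\Big)\ge\sum_{I\ne\rho I}\big(|I\setminus\rho I|-1\big)=4\Delta.$$
For the last equality, put $\varphi(j)=|I_0\setminus I_j|-1$ for $j\ne0$, and $\varphi(0)=0$. Then $\sum\varphi(j)=4\Delta$. For odd $d$, this is the sum in question. For even $d$, the sum in question is twice the sum of $\varphi$ over one parity class. The two classes contribute equally, since $a$ is odd and so $\sum(-1)^j|I_0\cap I_j|=1$.

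As $2\le\hat a<d/2$, every two-element orbit meets an interval of length $\hat a$ lying on one side of the axis of $\rho$. So it is cut by some $I$ which cuts at least two orbits. Equality therefore forces all $\ell_{\mathfrak p}=1$, which proves the claim for split lattices.

For arbitrary $\mathsf M$, choose a generic $\rho$-invariant real weight $\omega$ on the set of lines. Give the sets $I$ the weights $\alpha^t\omega$, and pass to the associated graded lattices. These are split, volumes are unchanged, and $\im\gr_\omega\mathsf M\subset\gr_\omega\im\mathsf M$. This proves the inequality. In case of equality, the inclusion is an equality and $\gr_\omega\mathsf M$ is an $\OO_\Sigma$-module, for every $\omega$. We must deduce that $\mathsf M$ splits.

Spread the volume of each graded piece evenly over its orbit. This gives a function $\varphi_\omega$ for $\mathsf M$, and a function $\psi_\omega$ for $\im\mathsf M$. By the split case, $\psi_\omega-\alpha^t\varphi_\omega$ is independent of $\omega$. If $\mathsf M$ is not split, its intersection with some summand differs from its projection, so $\varphi_\omega$ depends on $\omega$. It then jumps across a wall $\mathbf x^\perp$ by a nonzero multiple of
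$$\mathbf x=\mathbf 1_{\mathfrak p}/|\mathfrak p|-\mathbf 1_{\mathfrak p'}/|\mathfrak p'|.$$
The function $\psi_\omega$ jumps across the same wall. So there is a function $\mathbf y$ of the same shape on $\{I_j\}$ such that $\alpha\mathbf y$ is proportional to $\mathbf x$, and $\alpha^t\mathbf x$ to $\mathbf y$.

Both $\mathbf x$ and $\mathbf y$ are primitive in the lattices of $\rho$-averages of integer functions with sum zero. By (ii), $\alpha$ and $\alpha^t$ are isomorphisms of these lattices. Hence $\alpha^t\alpha\mathbf y=\pm\mathbf y$. But the Fourier coefficient of $\mathbf y$ at $e^{2\pi i/d}$ is nonzero, since distinct $\rho$-orbits on a regular polygon have distinct barycenters. On this character $\alpha^t\alpha$ acts by $\sin^2(\pi a/d)/\sin^2(\pi/d)>1$, a contradiction.
\end{proof}

This defines $\mathcal N$, and (iii) is clear. The lemma applies equally to $B$ and $\beta$.

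\subsection{Limits of sections}
Let $\psi$ be an integral section of a twist of $\mathcal H\boxtimes\mathcal H$ which vanishes to order $\hat a$ along the diagonal of $Y\times Y$. Write $t_2=t_1+\eta$, and expand modulo $\eta^{\hat a}$. Taylor expansion multiplies an element of $\KK$ by a unit of $\OO_\KK[[\eta]]$. Hence
$$\psi=\sum_{j,l\in\ZZ}c_{jl}(\eta)\,q^{((j-j_0)^2+(l-j_0)^2)/2d}z_1^jz_2^l,$$
where $c_{jl}$ is integral, and equals the coefficient of $h_j\otimes h_l$ up to a unit.

For $1\le k\le\hat a$, the coefficient of $\eta^{\hat a-k}$ vanishes to order $k$ along $z_1=z_2$. For fixed $j+l$, its Laurent coefficients therefore sum to zero against each of $1,j,\dots,j^{k-1}$. At most $k$ of them have $|j-l|<k$. Inverting a Vandermonde matrix expresses each of these as a convergent rational combination of those with $|j-l|\ge k$, which carry strictly higher powers of $q$. It follows that the reduction of $c_{jl}$ is divisible by $\eta^{\hat a-|j-l|}$ whenever $|j-l|<\hat a$.

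Choose representatives with $|j-l|\le d/2$. Then
$$(a-\hat a)+\max(\hat a-|j-l|,0)=|I_j\cap I_l|.$$
So the reduction of an integral element of $\mathbb V$ is a section of $\mathcal M(-cm)^{\boxtimes n}$ on $\Gamma^n$ which vanishes to order $|I\cap I'|$ along the component of $\{t_1=t_2\}$ indexed by $(I,I')$. The same holds for the other pairs of variables. These are exactly the vanishing orders of the determinant of
$$\mathcal N|_{\alpha D}\to\bigoplus\mathcal N|_{\alpha(x_i)},\qquad D=\sum x_i.$$
Taking the symmetry into account, we see that the reduction of the lattice of integral elements of $\mathbb V$ embeds in $H^0(\Gamma^{(n)},\mathcal L)$. Likewise, the reduction of $\mathbb V'$ embeds in $H^0(\Gamma^{(m)},\mathcal L')$.

If $H^1(\mathcal N)=0$, then $H^0(\mathcal V)$ commutes with reduction. So $\delta$ is integral, and reduces to the determinant of
$$H^0(\mathcal N)\to\bigoplus\mathcal N|_{\alpha(x_i)}\oplus\bigoplus\mathcal N|_{\beta(y_j)}.$$
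This map factors through $\mathcal N|_{\alpha D+\beta D'}$. By \eqref{meet}, the determinant of
$$\mathcal N|_{\alpha D+\beta D'}\to\mathcal N|_{\alpha D}\oplus\mathcal N|_{\beta D'}$$
has divisor $\mathsf R+c\sum\{t_i=t'_j\}$. Therefore \eqref{theta} reduces to $\theta_0$. If $\theta_0$ is nondegenerate, both embeddings are onto, and $\theta$ is nondegenerate in $\mathbb V\otimes\mathbb V'$. Lemma \ref{fm} now gives (iv). This completes the proof of Proposition \ref{limit}. \qed

\section{The Verlinde numbers}

\begin{theorem}\label{three}
In the range of Theorem \ref{two}, the common dimension of $H^0(\mv,\Theta_w)$ and $H^0(\mw,\Theta_v)$ is the coefficient of $z^n$ in
$$\frac{P(z)^{\chi-2}}{(1-z)^{m+1}},\qquad P(z)=\prod_{0<k<d/2}\left(1-z+z\,\frac{\sin^2(\pi ak/d)}{\sin^2(\pi k/d)}\right).$$
\end{theorem}

This is $\binom{n+m}{n}$ if $\chi=2$ or $a\equiv\pm1$. The first other case is $d=5$, $a=2$, where $P=1+z-z^2$.

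\begin{proof}
We may assume $2\le a\le d-2$. Put $\mathsf K=\alpha^t\alpha$, and let $\mathbf z$ act on the cohomology of $\Gamma_i$ by a variable $z_i$. On the $k$-th symmetric power of a connected curve of genus $g$, let $x$ and $\vartheta$ be the usual divisor classes. We recall from \cite{Mac} that
$$\mathrm{td}=\Big(\frac{x}{1-e^{-x}}\Big)^{k-g+1}\exp\Big(\frac{\vartheta}{e^x-1}-\frac\vartheta x\Big),\qquad u_*x^{k-g+l}=\frac{\vartheta^l}{l!}.$$
The second factor of \eqref{L} corresponds to the endomorphism $\mathsf K$ of the Jacobian. Riemann--Roch, with the substitution $z_i=1-e^{-x_i}$, gives the Euler characteristic of $\mathcal L$ on the component $\mathbf n$ as
$$[\mathbf z^{\mathbf n}]\ \prod_i(1-z_i)^{-m_i-1}\cdot\det\big(1-\mathbf z+\mathbf z\mathsf K\mid H^{1,0}(\Gamma)\big).$$
If $\mathbf m\ge0$, this equals $h^0$ by Lemma \ref{hermite}. If some $m_i<0$, the expression is a polynomial in $z_i$ of degree less than $n_i$, by \eqref{room}. The coefficient then vanishes, as does $h^0$.

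We sum over all $\mathbf n\ge0$ with sum $n$. By (ii), $\mathbf m=\mathbf m^0-\mathsf K\mathbf n$ for a fixed vector $\mathbf m^0$ with sum $m^0=m+a^2n$. Here $\mathsf K$ acts on $H^2(\Gamma,\ZZ)$, and its columns sum to $a^2$. So the summands have the form $[\mathbf z^{\mathbf n}]\,\mathsf F\prod\varphi_j^{n_j}$, with $\mathsf F$ fixed and $\varphi_j=\prod_i(1-z_i)^{\mathsf K_{ij}}$. The Lagrange--Good formula \cite{Go} states that
$$\sum_{\mathbf n}y^{|\mathbf n|}\,[\mathbf z^{\mathbf n}]\,\mathsf F\prod\varphi_j^{n_j}=\frac{\mathsf F(\mathbf z)}{\det(\delta_{ij}-z_i\partial_i\log\varphi_j)}\qquad\text{at }z_j=y\varphi_j(\mathbf z).$$
The solution has all $z_j$ equal to $z$, where $z=y(1-z)^{a^2}$. The right side becomes
$$(1-z)^{-m^0}\,\frac{\det(1-z+z\mathsf K\mid H^{1,0}(\Gamma))}{\det(1-z+z\mathsf K\mid H^2(\Gamma))}.$$

Decompose $p_*\CC$ according to the characters of $\ZZ/d$. On the trivial summand, $\mathsf K=a^2$. For even $d$ there is one more summand of rank one, on which $\mathsf K=1$. The remaining summands have rank two and Euler characteristic $4-2\chi$, so each has $h^{1,0}-h^2=\chi-2$. On them, $\mathsf K$ acts by the ratios of sines in the statement. Our series is therefore
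$$\frac{(1-z)^{-m^0}P(z)^{\chi-2}}{1-z+a^2z}.$$
By the same formula in one variable, its coefficient of $y^n$ is $[z^n]\,P(z)^{\chi-2}(1-z)^{-m-1}$.
\end{proof}

The natural common extension of Theorems \ref{one} and \ref{two} is not proved here.

\begin{question}
In situations {\rm(I)} and {\rm(II)}, is $\mathsf D$ an isomorphism on every surface, for every admissible pair with $n+m$ sufficiently large?
\end{question}

We have shown that it is when $a\equiv\pm1\pmod d$, and on very general surfaces when $a\equiv\pm1\pmod\gamma$. For $\kappa>0$ and comparable $n$ and $m$, we do not have the inequality \eqref{room} on all components of the limit, and a further argument would be needed.

\begin{thebibliography}{BMOY}

\bibitem[BMOY]{BMOY} B. Bolognese, A. Marian, D. Oprea, K. Yoshioka, \emph{On the strange duality conjecture for abelian surfaces II}, arXiv:1402.6715.

\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

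\bibitem[BK1]{BK1} I. Burban, B. Kreussler, \emph{On a relative Fourier--Mukai transform on genus one fibrations}, arXiv:math/0410349.

\bibitem[BK2]{BK2} I. Burban, B. Kreussler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, arXiv:math/0503496.

\bibitem[Ca]{Ca} I. Cavey, \emph{Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces}, J. Algebra 632 (2023).

\bibitem[dJF]{dJF} A. J. de Jong, R. Friedman, \emph{On the geometry of principal homogeneous spaces}, arXiv:0810.2687.

\bibitem[Go]{Go} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).

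\bibitem[Ma]{Ma} S. Makarova, \emph{Strange duality for elliptic surfaces}, arXiv:2103.16417.

\bibitem[MO1]{MO1} A. Marian, D. Oprea, \emph{A tour of theta dualities on moduli spaces of sheaves}, arXiv:0710.2908.

\bibitem[MO2]{MO2} A. Marian, D. Oprea, \emph{Generic strange duality for $K3$ surfaces}, with an appendix by K. Yoshioka, arXiv:1005.0102.

\bibitem[MO3]{MO3} A. Marian, D. Oprea, \emph{On Verlinde sheaves and strange duality over elliptic Noether--Lefschetz divisors}, arXiv:1212.6533.

\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Od]{Od} T. Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. 43 (1971).

\bibitem[Po]{Po} A. Polishchuk, \emph{$A_\infty$-structures, Brill--Noether loci and the Fourier--Mukai transform}, arXiv:math/0204092.

\bibitem[Se]{Se} A. Sen, \emph{Orientifold limit of F-theory vacua}, Phys. Rev. D 55 (1997).

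\end{thebibliography}

\end{document}
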